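\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem{corm}[main]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Manifolds resembling $\sph^3$-bundles over $\sph^4$]{On the curvature of manifolds resembling $\sph^3$-bundles over $\sph^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Every $\sph^3$-bundle over $\sph^4$ admits nonnegative sectional
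curvature, by a theorem of Grove and Ziller \cite{GZ}. Prompted by
their work and by the positively curved Berger space, Kitchloo and
Shankar \cite{KS} determined which 2-connected 7-manifolds with finite
cyclic $H^4$ are homotopy equivalent to such a bundle: exactly those
whose linking form is standard up to sign. The geometric problem behind
their paper is to decide how positively curved the manifolds of this
class can be. Goette, Kerin and Shankar \cite{GKS1}, \cite{GKS2} found
nonnegative curvature on a large subfamily, which includes some
non-standard linking forms but misses others. Recent preprints give
positive curvature on all homotopy 7-spheres \cite{HLY} and on the
cohomogeneity one manifolds $P_k$ \cite{Pk}. The strongest positivity
that we know of for the whole class is due to Reiser and Wraith
\cite{RW2}. Refining a theorem of Crowley and Wraith \cite{CW}, they
showed that every 2-connected 7-manifold has $\Ric_5>0$. Even for the
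bundles, their method gives nothing better than $\Ric_5>0$.
\medskip

We recall the definition. For a unit tangent vector $v$ of an
$n$-manifold, let $\lambda_1(v)\le\dots\le\lambda_{n-1}(v)$ be the
eigenvalues of the Jacobi operator on $v^\perp$, and put
$$
\rho_k(v)=\lambda_1(v)+\dots+\lambda_k(v)
=\min\sum_{i=1}^k\sec(v,w_i),
$$
where the minimum is over orthonormal $w_1,\dots,w_k\perp v$. One writes
$\Ric_k>0$ if $\rho_k>0$ everywhere. Thus $k=1$ is positive sectional
curvature and $k=n-1$ is positive Ricci curvature. All manifolds below
are smooth. Our main result is the following.

\begin{main}
Let $M$ be a closed 2-connected 7-manifold with $H^4(M)$ cyclic, finite
or infinite. For every $\eps>0$ there is an $\SO(3)$-invariant metric
on $M$ with the following properties:
\begin{itemize}
\item[(I)] $\Ric_4>0$;
\item[(II)] $\sec(v,w)>-\eps\rho_4(v)\ge-\eps\Ric(v,v)$ for all
orthonormal $v,w$;
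\item[(III)] $M$ contains a totally geodesic hypersurface diffeomorphic
to $\sph^3\times\sph^3$.
\end{itemize}
\end{main}

There is no condition on the linking form, the Pontryagin class or the
smooth structure. In particular:

\begin{corm}
Every closed manifold homotopy equivalent to an $\sph^3$-bundle over
$\sph^4$ has such metrics. This includes all the bundles, and all
smoothings of the Berger space and of $\sph^3\times\sph^4$.
\end{corm}

A totally geodesic hypersurface is also a feature of the gluing
constructions of Cheeger \cite{Ch} and of Grove and Ziller. Among
metrics with this feature, Theorem 1 is optimal.

\begin{main}
Let $M$ be as in Theorem 1, with $H^4(M)\neq0$, and let $1\le k\le6$.
Then $M$ has a metric with $\Ric_k>0$ and a closed embedded totally
geodesic hypersurface if and only if $k\ge4$.
\end{main}

The argument also works over the octonions. In dimension 15 the
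corresponding result of \cite{RW2} is $\Ric_9>0$.

\begin{main}
Let $M$ be a linear $\sph^7$-bundle over $\sph^8$. For every $\eps>0$,
$M$ has a $G_2$-invariant metric with $\Ric_8>0$ and
$\sec(v,w)>-\eps\rho_8(v)$. The same holds for every closed 6-connected
15-manifold with cyclic $H^8$, after connected sum with a suitable
homotopy sphere.
\end{main}

These results fall short of what one would most like to know. The
following remains unanswered here, and our metrics do have some
negative curvature.

\begin{question}
Does every manifold as in Theorem 1 admit nonnegative sectional
curvature? Which of them admit positive sectional curvature?
\end{question}

The proof joins two convex copies of $D^4\times\sph^3$ by a long neck
whose cross-section changes slowly. Such necks go back to Perelman
\cite{Pe} and Colding--Naber \cite{CN}. Convex pieces with
$\Ric_k>0$ are also used by Reiser and Zarei \cite{RZ}. The closest
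predecessor of our key step is \cite[Lemma 9.1]{BNS}, where Bru\`e,
Naber and Semola connect the product metric on $\sph^3\times\sph^3$ to
all of its pullbacks through metrics of positive Ricci curvature. We
connect them through metrics of nonnegative \emph{sectional} curvature.
The path consists of Cheeger deformations, so the neck is the base of a
Riemannian submersion from a warped product, and this is what controls
its curvature. Homogeneous metrics of this kind, with $\Ric_2>0$, were
found by Wilking on $\sph^3\times\sph^3$ (see \cite{DGM}) and by DeVito,
Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'iguez-V\'azquez on
$\sph^7\times\sph^7$ \cite{DDGR}.
\medskip

Throughout, $m\in\{3,7\}$ and our manifolds have dimension $2m+1$.
Section 1 shows that $k\ge m+1$ is necessary. Section 2 constructs the
paths of metrics on $\sph^m\times\sph^m$, and Section 3 turns them into
metrics on closed manifolds. Section 4 describes an example with
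non-standard linking form. The Appendix recalls the results of Smale,
Kreck and Krylov that we need, and completes the proofs.

\section{Necessity of the bound in Theorem 3}

This is a consequence of the second variation argument in Wilking's
connectedness lemma \cite{Wi}.

\begin{prop}\label{nec}
Let $M^{2m+1}$ be closed and simply connected, with $\Ric_m>0$. If $M$
contains a closed embedded totally geodesic hypersurface, then
$H_m(M)=0$.
\end{prop}

\begin{proof}
Let $N$ be a component of the hypersurface. It separates $M$ into two
pieces $N_\pm$. Along a nontrivial geodesic meeting $N$ perpendicularly
at both ends, the $2m$-dimensional space of parallel normal fields is
tangent to $N$ at the ends. On this space the index form is minus the
integral of the Jacobi operator. That integral has positive trace on
every $m$-dimensional subspace, so it has at least $m+1$ positive
eigenvalues. Hence the geodesic has index at least $m+1$.

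Morse theory on the space of paths with endpoints in $N$ now shows that
$(M,N)$ is $(m+1)$-connected. So $H_j(N_\pm,N)=0$ for $j\le m+1$, and by
duality $H^j(N_\pm)=0$ for $j\ge m$. Universal coefficients give
$H_m(N_-)=0$. Since also $H_m(M,N_-)=H_m(N_+,N)=0$, we get $H_m(M)=0$.
\end{proof}

\section{Construction of a path of metrics}

Let $\A$ be the quaternions if $m=3$ and the octonions if $m=7$. Let
$\sph^m\subset\A$ be the unit sphere, and set
$$
\Sigma=\{(x,y,z)\in(\sph^m)^3 : xy=z\}.
$$
Any two of the three coordinates identify $\Sigma$ with
$\sph^m\times\sph^m$. We call these identifications the three
\emph{splittings}, and use $(x,y)$ unless we say otherwise.

For $m=3$, let $G=(\sph^3)^3$, with the product of the unit metrics, act
by $(x,y,z)\mapsto(axb^{-1},byc^{-1},azc^{-1})$. For $m=7$, let
$$
G=\Spin(8)=\{(A,B,C)\in\SO(8)^3 : A(x)B(y)=C(xy)\text{ for all }x,y\},
$$
with a bi-invariant metric. In both cases $G$ acts transitively on
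$\Sigma$, and linearly on each coordinate. The isotropy group of
$o=(1,1,1)$ acts as $\Aut(\A)$, which is $\SO(3)$ or $G_2$. Denote its
Lie algebra by $\mathfrak h$.
\medskip

Fix a splitting. For a covector $\xi\in T^*_p\Sigma$, let $\mu_1\xi$ and
$\mu_2\xi$ be its two components, regarded as tangent vectors of the
unit spheres. Define $\mu_3\xi\in\mathfrak g$ by
$\langle\mu_3\xi,Z\rangle=\xi(Z\cdot p)$. The map $\mu_3$ is injective
on each cotangent space, and does not depend on the splitting. Put
$h_i(\xi,\eta)=\langle\mu_i\xi,\mu_i\eta\rangle$. The map
\begin{equation}\label{sub}
\sph^m\times\sph^m\times G\longrightarrow\Sigma,\qquad
(p,g)\longmapsto g^{-1}p,
\end{equation}
is the quotient by a free isometric $G$-action. If the three factors are
scaled by $r_1,r_2,r_3$, it is a Riemannian submersion onto the metric
whose dual is $\sum r_i^{-2}h_i$. At $(p,e)$, the horizontal lift of the
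vector dual to $\xi$ has components
\begin{equation}\label{lift}
r_1^{-1}\mu_1\xi,\qquad r_2^{-1}\mu_2\xi,\qquad -r_3^{-1}\mu_3\xi
\end{equation}
with respect to orthonormal frames.

For $\tau\in[0,\pi/2]$ set
$(\chi_1,\chi_2,\chi_3)=(\cos\tau,\cos\tau,\sin\tau)$, and let
$\gamma_\tau$ be the metric dual to $\sum\chi_i^2h_i$. This is a smooth
family of $G$-invariant metrics. They have $\sec\ge0$, by O'Neill's
formula and continuity. The metric $\gamma_0$ is the product of unit
spheres for the chosen splitting, whereas $\gamma_{\pi/2}$ \emph{is the
same for all three splittings}.

\begin{lem}\label{null}
Let $0\ne\xi\in T_p^*\Sigma$, and consider the following linear
conditions on $\eta\in T^*_p\Sigma$:
\begin{itemize}
\item[(a)] $\mu_1\xi\wedge\mu_1\eta=0$ and $\mu_2\xi\wedge\mu_2\eta=0$;
\item[(b)] $[\mu_3\xi,\mu_3\eta]=0$.
\end{itemize}
Each of them defines a subspace of dimension at most $m+1$. Together
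they define a subspace of dimension at most $2$.
\end{lem}

\begin{proof}
The claim for (a) is clear. For the rest we may take $p=o$. Then
$T_o^*\Sigma=\Ima\A\oplus\Ima\A$, on which $\Aut(\A)$ acts diagonally.
For $Z\in\mathfrak h$, equivariance of $\mu_3$ gives
$\langle[\mu_3\xi,\mu_3\eta],Z\rangle=h_3(Z\xi,\eta)$. So (b) implies
\begin{equation}\label{orth}
h_3(\mathfrak h\xi,\eta)=0 .
\end{equation}
Since $\Aut(\A)$ is transitive on the unit sphere of $\Ima\A$, we have
$\dim\mathfrak h\xi\ge m-1$. This proves the claim for (b).

If $\mu_1\xi$ and $\mu_2\xi$ are both nonzero, then (a) alone defines a
plane. Otherwise we may assume $\xi=(a,0)$, and (a) says that
$\eta=(ta,b)$. By invariance,
$h_3((a',0),(0,b))=c\langle a',b\rangle$ for a constant $c$.

We claim $c\neq0$. For $u\in\Ima\A$, the covectors
$\langle dx,u\rangle$, $\langle dy,u\rangle$, $\langle dz,u\rangle$ at
$o$ have the same $h_3$-length. For $m=3$ this is immediate, and for
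$m=7$ it holds because the three maps $G\to\SO(8)$ are local
isomorphisms. The third covector is the sum of the other two, so for
$u\ne0$ no two of them are $h_3$-orthogonal. Thus $c\ne0$ in every
splitting.

Now $\mathfrak h\xi=(a^\perp,0)$, so \eqref{orth} forces $b\in\R a$.
\end{proof}

Call a smooth path of metrics $\gamma(t)$, $t\in[0,1]$, on $\Sigma$
\emph{admissible} if $[0,1]$ can be cut into finitely many intervals on
each of which $\gamma(t)=\psi^*\gamma_{\tau(t)}$. Here the splitting and
the $\Aut(\A)$-equivariant diffeomorphism $\psi$ are fixed on the
interval, and $\tau(t)$ is smooth and constant near its two ends. Let
$\mathcal T$ be the group generated by the equivariant diffeomorphisms
$$
T_1(x,y)=(xy,y),\qquad T_2(x,y)=(x,xy),\qquad J(x,y)=(\bar x,\bar y).
$$

\begin{prop}\label{path}
For every $\phi\in\mathcal T$ there is an admissible path from
$\gamma_{\pi/4}$ to $\phi^*\gamma_{\pi/4}$.
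\end{prop}

\begin{proof}
Admissible paths can be reversed, concatenated and pulled back. So the
equivariant $\phi$ for which $\gamma_0$ can be joined to
$\phi^*\gamma_0$ form a group. It contains the isometry $J$. The metrics
$T_1^*\gamma_0$ and $T_2^*\gamma_0$ are the product metrics of the
splittings $(z,y)$ and $(x,z)$. Each is joined to $\gamma_0$ through
$\gamma_{\pi/2}$. Hence the group contains $\mathcal T$. Finally,
$\gamma_0$ is joined to $\gamma_{\pi/4}$, and $\phi^*\gamma_0$ to
$\phi^*\gamma_{\pi/4}$.
\end{proof}

\section{From paths to metrics}

Fix $0<\eps\le1$. We shall work with the condition
\begin{equation}\label{P}
\lambda_1(v)+\eps\rho_{m+1}(v)>0\quad\text{for all unit vectors }v .
\end{equation}
It defines an open convex cone of curvature tensors, because $\lambda_1$
and $\rho_{m+1}$ are minima of linear functions of the tensor. Since
$\rho_{m+1}\ge(m+1)\lambda_1$, it implies $\rho_{m+1}>0$. Then
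$\lambda_j>0$ for $j\ge m+1$, and so $\rho_{m+1}(v)\le\Ric(v,v)$.

We shall use the following criterion. Suppose that
$\sec(v,w)\ge Q(w)-\delta$ for all unit $w\perp v$, where $\delta\ge0$
and $Q$ is a nonnegative quadratic form on $v^\perp$ whose $(m+1)$-st
eigenvalue is at least $q$. Then $\lambda_1\ge-\delta$ and
$\rho_{m+1}\ge q-(m+1)\delta$. So the inequality in \eqref{P} holds at
$v$ provided that
\begin{equation}\label{crit}
(m+2)\delta<\eps q .
\end{equation}

For a diffeomorphism $\phi$ of $\sph^m\times\sph^m$, write
$$
M_\phi=(D^{m+1}\times\sph^m)\cup_\phi(D^{m+1}\times\sph^m).
$$
The goal of this section is:

\begin{thm}\label{glue}
If $\phi\in\mathcal T$, then $M_\phi$ has an $\Aut(\A)$-invariant metric
that satisfies \eqref{P} and has a totally geodesic hypersurface
$\sph^m\times\sph^m$.
\end{thm}

We begin with the neck. Let $K_1=K_2$ be the form $|V\wedge W|^2$, and
let $K_3(V,W)=\frac14|[V,W]|^2$. These are the curvature forms of the
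three unscaled factors in \eqref{sub}. Consider a metric
\begin{equation}\label{neck}
ds^2+R(s)^2\gamma_{\tau(s)},
\end{equation}
and put
$$
a=R'/R,\qquad \kappa=-R''/R,\qquad E=a^2+(\tau')^2+|\tau''| .
$$
Write tangent vectors as $v=v_0\partial_s+v_T$ and
$w=w_0\partial_s+w_T$. Let $\xi,\eta$ be the $\gamma_\tau$-duals of
$Rv_T,Rw_T$, and set
$$
A(v,w)=|v_0w_T-w_0v_T|^2,\qquad
B(v,w)=\sum_{i=1}^3\chi_i^6K_i(\mu_i\xi,\mu_i\eta).
$$

\begin{prop}\label{est}
There are constants $C,q>0$, depending only on $m$, such that for every
metric \eqref{neck}:
\begin{itemize}
\item[(a)] $\sec(v,w)\ge\kappa A(v,w)+R^{-2}B(v,w)-CE$ for orthonormal
$v,w$;
\item[(b)] for every unit $v$, the $(m+1)$-st eigenvalue of
$(A+B)(v,\cdot)$ on $v^\perp$ is at least $q$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Both sides depend continuously on the 2-jet of $(R,\tau)$, so we may
assume $0<\tau<\pi/2$. Then \eqref{sub} exhibits \eqref{neck} as the
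base of a Riemannian submersion from the multiply warped product with
warping functions $r_i=R/\chi_i$. Let $V_i,W_i$ be the components of the
horizontal lifts of $v,w$ in orthonormal frames. By O'Neill's formula,
\begin{align*}
\sec(v,w)\ \ge\ &-\sum_i\frac{r_i''}{r_i}|v_0W_i-w_0V_i|^2
+\sum_i\frac{K_i(V_i,W_i)}{r_i^2}\\
&-\sum_i\Bigl(\frac{r_i'}{r_i}\Bigr)^2|V_i\wedge W_i|^2
-\sum_{i<j}\frac{r_i'r_j'}{r_ir_j}
|V_i\otimes W_j-W_i\otimes V_j|^2 .
\end{align*}
By \eqref{lift}, $V_i=\pm\chi_i\mu_i\xi$ and $W_i=\pm\chi_i\mu_i\eta$.
So the second sum is $R^{-2}B$. Moreover $|V_i|,|W_i|\le C_0\chi_i$ for
a constant $C_0$, since the $\gamma_\tau$ form a compact family. Now
$$
\frac{r_i'}{r_i}=a-\frac{\chi_i'}{\chi_i},\qquad
\frac{r_i''}{r_i}=-\kappa-2a\frac{\chi_i'}{\chi_i}
-\frac{\chi_i''}{\chi_i}+2\Bigl(\frac{\chi_i'}{\chi_i}\Bigr)^2 .
$$
Therefore
$$
\chi_i\Bigl|\frac{r_i'}{r_i}\Bigr|\le|a|+|\tau'|,\qquad
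\chi_i^2\Bigl|\frac{r_i''}{r_i}+\kappa\Bigr|\le4E .
$$
The last two sums are thus $O(E)$. Horizontal lifting is an isometry, so
$\sum_i|v_0W_i-w_0V_i|^2=A$, and the first term is $\kappa A+O(E)$.

(b) After rescaling tangential vectors, the form depends only on $\tau$,
the point and $v$, and these range over a compact set. It is therefore
enough to show that its kernel has dimension at most $m$. If $v_0\ne0$,
then $A(v,w)=0$ forces $w\in\R v$. If $v_0=0$, then $A(v,w)=0$ forces
$w_0=0$. In that case $B(v,w)=0$ implies condition (a) of Lemma
\ref{null} when $\tau<\pi/2$, and condition (b) when $\tau>0$. So $w$
lies in a space of dimension at most $m+1$ that contains $v$.
\end{proof}

Next we construct the two convex pieces.

\begin{prop}\label{cap}
There are arbitrarily small $a_0>0$ for which $D^{m+1}\times\sph^m$ has
a $G$-invariant metric with the following properties. It satisfies
\eqref{P}. In terms of the outward distance parameter $s$, it has the
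form $ds^2+g_s$ near the boundary, and at the boundary
$$
g_s=R_0^2\gamma_{\pi/4},\qquad \partial_sg_s=2a_0g_s,
$$
for some $R_0\le1$.
\end{prop}

\begin{proof}
Let $D$ be the unit hemisphere of dimension $m+1$, and let
$s\in[0,\pi/2]$ be the distance from its center. Let $G$ act on $D$ by
extending its action on the coordinate $x$. For small $\sigma\ge0$ set
$$
f(s)=c\,(1+\sigma\cos3s).
$$
By the implicit function theorem there are $b=\pi/2-3\sigma+O(\sigma^2)$
and $c=1+O(\sigma)$ with
$$
f(b)=\sin b,\qquad f'(b)=\cos b .
$$
Give $D\times\sph^m$ the quotient metric of the warped product
$D\times_f(\sph^m\times G)$, as in \eqref{sub}. On a level set of $s$
the three radii are $\sin s,f,f$, and they agree to first order at
$s=b$. So the region $s\le b$ has the required boundary data, with
$R_0=\sin b/\sqrt2$ and $a_0=\cot b$. It remains to check \eqref{P} for
small $\sigma>0$.

Write $V=V_D+V_F$ and $W=W_D+W_F$ for the horizontal lifts of
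orthonormal vectors $v,w$, where $F=\sph^m\times G$. As before,
$V_F=V_2+V_3$ and $W_F=W_2+W_3$.

First let $\pi/12\le s\le\pi/2$ and $\sigma=0$. Then
$$
\sec(v,w)\ge|V_D\wedge W_D|^2+K_2(V_2,W_2)+K_3(V_3,W_3).
$$
The map $w\mapsto W_D$ is onto. So if $V_D\ne0$, the right side has
nullity at most $m$ on $v^\perp$. If $V_D=0$, then $v$ is tangent to the
level set and $\mu_1\xi=0$. By Lemma \ref{null} the nullity on $v^\perp$
is then at most $2$, counting the direction $\partial_s$. In both cases
$\lambda_1\ge0$ and $\lambda_{m+1}>0$, so \eqref{P} holds. By
compactness it continues to hold on this region for small $\sigma$.

Now let $s\le\pi/12$ and let $\sigma>0$ be small. Here
$-f^{-1}\operatorname{Hess}f\ge\sigma$ and $|df|/f=O(\sigma)$. The
curvature formula for warped products gives
$$
\sec(v,w)\ge\sigma Q-O(\sigma^2),
$$
where
$$
Q=|V_D\wedge W_D|^2+|V_D\otimes W_F-W_D\otimes V_F|^2+K_2(V_2,W_2).
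$$
We claim that $Q>0$, also when $\sigma=0$. Suppose that $Q=0$. If
$V_D\ne0$, the first two terms show that $W\in\R V$. If $V_D=0$, the
second term gives $W_D=0$. The covectors dual to $v$ and $w$ then have
no $D$-component, so they are determined by $V_2$ and $W_2$, and the
third term gives $w\in\R v$. This proves the claim. By compactness $Q$
is bounded below uniformly in $\sigma$, and so this region has $\sec>0$
for small $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Take the path $\gamma(t)$ of Proposition \ref{path}, parametrized to be
constant near $t=1/2$. Let $C_1$ bound $\tau_t^2+|\tau_t|+|\tau_{tt}|$
on all of its pieces. We choose parameters $\beta$, $N$, $a_0$, in this
order.

Given $0<\beta\le\frac12$ and $N\ge1$, define $\theta_0\in(0,\pi/2)$ by
$\int_0^{\theta_0}d\theta/\cos\theta=N$. Given $a_0$ and $R_0$ as in
Proposition \ref{cap}, define $\omega$ by
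$\beta\omega\tan\theta_0=a_0$. For $|\omega s|\le\theta_0$ put
$$
R(s)=R_0\Bigl(\frac{\cos\omega s}{\cos\theta_0}\Bigr)^{\beta},\qquad
t(s)=\frac12+\frac1{2N}\int_0^{\omega s}\frac{d\theta}{\cos\theta},
$$
and consider the neck $ds^2+R(s)^2\gamma(t(s))$. It is locally isometric
to a metric of the form \eqref{neck}.

Write $L=\omega^2/\cos^2\omega s$. Then
$$
a=-\beta\omega\tan\omega s,\qquad
\kappa=\beta L-a^2\in[\beta L/2,\ \beta L].
$$
Also $a^2\le\beta^2L$, and $(t')^2$ and $|t''|$ are at most $L/N$. Hence
$$
E\le\Bigl(2\beta+\frac{2C_1}{\beta N}\Bigr)\kappa .
$$
Choose $\beta$ small and then $N$ large, so that $(m+2)CE<\eps q\kappa$.
Next, $R\le(\cos\theta_0)^{-\beta}$ and
$\kappa\le\omega^2/\cos^2\theta_0$. So we may choose $a_0$, and with it
$\omega$, so small that $R^{-2}\ge\kappa$. Proposition \ref{est}(a) now
gives
$$
\sec(v,w)\ge\kappa\,(A+B)(v,w)-CE .
$$
By Proposition \ref{est}(b) and \eqref{crit}, the neck satisfies
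\eqref{P}. The slice $s=0$ is totally geodesic.

At the two ends of the neck, the metrics on the slices are
$R_0^2\gamma_{\pi/4}$ and $R_0^2\phi^*\gamma_{\pi/4}$, and $R'/R$ equals
$a_0$ and $-a_0$ respectively. Attach a copy of the piece from
Proposition \ref{cap} at each end, by the identity and by $\phi$. We
obtain an $\Aut(\A)$-invariant $C^1$ metric on $M_\phi$. It is piecewise
smooth and satisfies \eqref{P} on each closed piece.

To smooth it, write it as $ds^2+g_s$ near a junction. Replace $g_s$ by
$g_s+\zeta(s)(g^\nu_s-g_s)$, where $g^\nu_s$ is the mollification in $s$
at scale $\nu$, and $\zeta$ is a fixed cutoff function equal to $1$ near
the junction. As $\nu\to0$, the new tensor and its first $s$-derivative
converge uniformly to $g_s$ and $\partial_sg_s$, together with their
derivatives along $\Sigma$. At distance more than $\nu$ from the
junction, its second $s$-derivative is within $o(1)$ of
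$\partial_s^2g_s$. At the remaining points it is within $o(1)$ of a
convex combination of the two one-sided values at the junction. The
curvature tensor is affine in this second derivative, and \eqref{P} is
open and convex. So the smoothed metric satisfies \eqref{P} for small
$\nu$. It is still invariant, and is unchanged near the middle slice.
\end{proof}

\section{A manifold with non-standard linking form}

We make the construction explicit for the first linking form that is
excluded by the theorem of Kitchloo and Shankar. Let $m=3$, and let
$e_1,e_2\in H_3(\sph^3\times\sph^3)$ be the classes of the two factors.
The map $T_1$ fixes $e_1$ and sends $e_2$ to $e_1+e_2$. The map $T_2$
fixes $e_2$ and sends $e_1$ to $e_1+e_2$. Hence
$$
\phi=T_2^2T_1T_2,\qquad \phi(x,y)=\bigl(x^2y,\ (x^2y)^2xy\bigr),
$$
sends $e_1$ to $2e_1+5e_2$. It follows that $M_\phi$ is 2-connected and
that $H_3(M_\phi)=\Z_5$, generated by the core of the second piece.

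A disc $D^4\times\{1\}$ in the first piece and two such discs in the
second can be completed to a chain bounding five parallel copies of this
core. The chain meets the core twice, with the same sign. So the core
has self-linking number $\pm2/5$. Neither $2$ nor $-2$ is a square
modulo $5$.

By \cite[Corollary 2]{KS}, $M_\phi$ is not homotopy equivalent to an
$\sph^3$-bundle over $\sph^4$. It is also not among the nonnegatively
curved manifolds of \cite{GKS1}; see \cite{GKS2}. Theorem \ref{glue}
nevertheless gives it metrics with all the properties of Theorem 1.

\appendix
\section{The gluing maps}

Let $M^{2m+1}$ be closed and $(m-1)$-connected, with
$H^{m+1}(M)\cong H_m(M)$ cyclic. By Smale's theorem on minimal handle
decompositions \cite{Sm}, $M$ has a decomposition with one handle of
each index $0,m,m+1,2m+1$. (Add a cancelling pair if $H_m(M)=0$.) The
first two handles form a $D^{m+1}$-bundle over $\sph^m$, and so do the
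last two. These bundles are trivial, since
$\pi_2(\SO(4))=\pi_6(\SO(8))=0$. Thus $M\cong M_\phi$ for some $\phi$.
The map $(x,y)\mapsto(\bar x,y)$ reverses orientation and extends over
$D^{m+1}\times\sph^m$, so we may assume that $\phi$ preserves
orientation.

Let $\Gamma$ be the group of isotopy classes of orientation-preserving
diffeomorphisms of $\sph^m\times\sph^m$. Kreck \cite{Kr} proved that
there are exact sequences
\begin{gather*}
1\to\Gamma_0\to\Gamma\to\operatorname{SL}_2(\Z)\to1,\\
1\to\Theta_{2m+1}\to\Gamma_0\to
\operatorname{Hom}\bigl(H_m(\sph^m\times\sph^m),S\pi_m\SO(m)\bigr)\to1 .
\end{gather*}
The first is given by the action on $H_m$. In the second,
$\Theta_{2m+1}$ is the group of homotopy spheres, represented by
diffeomorphisms supported in a disc, and $S\pi_m\SO(m)$ is the image of
$\pi_m\SO(m)$ in $\pi_m\SO(m+1)$. The last map records the change in the
normal framings of the two factors.

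\begin{prop}\label{mcg}
The group $\mathcal T$ maps onto $\Gamma$ if $m=3$, and onto
$\Gamma/\Theta_{15}$ if $m=7$.
\end{prop}

\begin{proof}
The maps $T_1,T_2$ induce generators of $\operatorname{SL}_2(\Z)$. We
have $JT_2J(x,y)=(x,yx)$ and $JT_1J(x,y)=(yx,y)$. So $\mathcal T$
contains
$$
U_1(x,y)=(yxy^{-1},y),\qquad U_2(x,y)=(x,xyx^{-1}).
$$
Left and right multiplication generate $\pi_m\SO(m+1)\cong\Z^2$, and
conjugation generates its subgroup $S\pi_m\SO(m)$. Each $U_i$ fixes
$\sph^m\times\{1\}$ and $\{1\}\times\sph^m$ pointwise. It changes one
normal framing by conjugation and preserves the other. Hence $U_1,U_2$
generate $\Gamma_0/\Theta_{2m+1}$. For $m=3$, their commutator generates
$\Theta_7$, by Krylov \cite{Ky}.
\end{proof}

\begin{proof}[Proof of Theorems 1, 3 and 4]
We may assume $\eps\le1$. The manifold $M_\phi$ depends only on the
isotopy class of $\phi$. So for $m=3$, Proposition \ref{mcg} allows us
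to take $\phi\in\mathcal T$. Theorem \ref{glue} and the remarks after
\eqref{P} then give Theorem 1, and with it Corollary 2. Since $\Ric_k>0$
implies $\Ric_{k+1}>0$, Theorem 3 follows from Theorem 1 and Proposition
\ref{nec}.

Let $m=7$. A linear $\sph^7$-bundle over $\sph^8$ is $M_\phi$ with
$\phi(x,y)=(x,x^kyx^l)$, and this map lies in $\mathcal T$. In general,
$\phi$ can be moved into $\mathcal T$ by an isotopy and an element of
$\Theta_{15}$. This changes $M_\phi$ by connected sum with a homotopy
sphere. In both cases Theorem \ref{glue} applies.
\end{proof}

\begin{rem}
Propositions \ref{path} and \ref{mcg} show that all pullbacks of the
product of unit metrics on $\sph^3\times\sph^3$ lie in one path
component of the space of metrics with $\sec\ge0$. (An
orientation-reversing diffeomorphism is first composed with a
reflection.) This is the sectional curvature version of
\cite[Lemma 9.1]{BNS} mentioned in the Introduction.
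\end{rem}

\begin{rem}
The error term in (II) cannot be removed by sharpening our estimates. A
compact connected manifold with $\sec\ge0$ and nonempty strictly convex
boundary is a disc, so the pieces of Proposition \ref{cap} must have
some negative curvature. A positive answer to the Question would need a
different construction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BNS} E.~Bru\`e, A.~Naber and D.~Semola, \emph{Fundamental
groups and the Milnor conjecture}, arXiv:2303.15347.

\bibitem{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative
curvature}, J. Differential Geom. 8 (1973), 623--628.

\bibitem{CN} T.~Colding and A.~Naber, \emph{Characterization of tangent
cones of noncollapsed limits with lower Ricci bounds and applications},
Geom. Funct. Anal. 23 (2013), 134--148.

\bibitem{CW} D.~Crowley and D.~Wraith, \emph{Positive Ricci curvature on
highly connected manifolds}, J. Differential Geom. 106 (2017), 187--243.

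\bibitem{DDGR} J.~DeVito, M.~Dom\'inguez-V\'azquez,
D.~Gonz\'alez-\'Alvaro and A.~Rodr\'iguez-V\'azquez, \emph{Positive
$\Ric_2$ curvature on products of spheres and their quotients via
intermediate fatness}, arXiv:2410.18846.

\bibitem{DGM} M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro and
L.~Mouill\'e, \emph{Infinite families of manifolds of positive
$k$th-intermediate Ricci curvature with $k$ small}, arXiv:2012.11640.

\bibitem{GKS1} S.~Goette, M.~Kerin and K.~Shankar, \emph{Highly
connected 7-manifolds and non-negative sectional curvature}, Ann. of
Math. 191 (2020), 829--892.

\bibitem{GKS2} S.~Goette, M.~Kerin and K.~Shankar, \emph{Highly
connected 7-manifolds, the linking form and non-negative curvature},
arXiv:2003.04907.

\bibitem{GZ} K.~Grove and W.~Ziller, \emph{Curvature and symmetry of
Milnor spheres}, Ann. of Math. 152 (2000), 331--367.

\bibitem{HLY} Y.-H.~He, Z.~Liu and S.-T.~Yau, \emph{Positive sectional
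curvature on all smooth 7-spheres}, arXiv:2609.29426.

\bibitem{Pk} \emph{Invariant metrics of positive sectional curvature on
the families of cohomogeneity one manifolds $P_k$ and $Q_k$}, preprint,
arXiv:2612.33221.

\bibitem{KS} N.~Kitchloo and K.~Shankar, \emph{On complexes equivalent
to $\sph^3$-bundles over $\sph^4$}, arXiv:math/0004013.

\bibitem{Kr} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of
$(k-1)$-connected almost-parallelizable $2k$-manifolds}, Lecture Notes
in Math. 763, Springer, 1979, 643--663.

\bibitem{Ky} N.~Krylov, \emph{On the Jacobi group and the mapping class
group of $S^3\times S^3$}, Trans. Amer. Math. Soc. 355 (2003), 99--117.

\bibitem{Pe} G.~Perelman, \emph{Construction of manifolds of positive
Ricci curvature with big volume and large Betti numbers}, Comparison
Geometry, MSRI Publ. 30, 1997, 157--163.

\bibitem{RW2} P.~Reiser and D.~Wraith, \emph{Positive intermediate Ricci
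curvature on fibre bundles}, SIGMA 21 (2025), 006.

\bibitem{RZ} P.~Reiser and M.~Zarei, \emph{Local topology of Riemannian
manifolds with lower intermediate Ricci curvature bounds},
arXiv:2609.10268.

\bibitem{Sm} S.~Smale, \emph{On the structure of manifolds}, Amer. J.
Math. 84 (1962), 387--399.

\bibitem{Wi} B.~Wilking, \emph{Torus actions on manifolds of positive
sectional curvature}, Acta Math. 191 (2003), 259--297.

\end{thebibliography}

\end{document}
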